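\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rpos}{\mathbb{R}_{\geq 0}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Riem}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\scalp}[1]{\langle #1\rangle}
\newcommand{\secfan}{\Sigma\text{-}\mathrm{fan}}
\newcommand{\secpoly}{\Sigma\text{-}\mathrm{poly}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Secondary Fans are Normal Fans]{A Short Proof that Secondary Fans of\\ Punctured Riemann Surfaces are Normal Fans}
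\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Epstein--Penner convex hull construction sorts the decorations of a punctured Riemann surface into the cones of a polyhedral fan. Joswig, L\"owe and Springborn showed that this \emph{secondary fan} is the normal fan of a convex polyhedron. We give a short elementary proof. The existence and finiteness theorems of Epstein--Penner and Akiyoshi, on which the original proof rests, are replaced by one estimate at the midpoint of an edge.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Our aim is to prove from first principles a theorem that links the Delaunay decompositions of a hyperbolic surface to the faces of a convex polyhedron. Only basic hyperbolic geometry and basic convexity are assumed.

Let $\Riem$ be a \emph{punctured Riemann surface}, that is, an oriented complete hyperbolic surface of finite area with genus $g$ and $n\geq1$ cusps. A \emph{weight vector} $\omega\in\Rpos^n\setminus\{0\}$ prescribes the length of a horocycle at each cusp, where length zero means that the horocycle is absent. The convex hull construction of Epstein and Penner~\cite{EP}, extended to zero weights by Akiyoshi~\cite{Aki}, turns $\omega$ into a Delaunay decomposition of $\Riem$. Grouping weight vectors by their decompositions gives the \emph{secondary fan}. In analogy with the theory of Gel'fand, Kapranov and Zelevinsky~\cite{GKZ}, Joswig, L\"owe and Springborn attach a \emph{secondary polyhedron} to each point $x\in\Riem$ and prove that its normal fan is the secondary fan \cite[Theorem~6.6]{JLS}. This is Theorem~\ref{thm:main} below.

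The original proof ends with the classical comparison of volumes under piecewise linear functions, and so does ours. The difficulty lies earlier. In general $\Riem$ has infinitely many ideal triangulations. One must know that for each weight vector one of them is Delaunay, and that finitely many suffice for all weight vectors. The proof in~\cite{JLS} imports four results: the Epstein--Penner theorem, its extension to zero weights, Akiyoshi's finiteness theorem, and the characterization of Delaunay edges by lengths of horocyclic arcs~\cite{Pen}. Further proofs of finiteness are given by Gu, Luo, Sun and Wu \cite[Appendix]{GLSW} and, for more general surfaces, by Lutz~\cite{Lutz}.

We use none of these results. Instead, interpolate the weights linearly over an ideal triangulation. The midpoint of every edge lies in a fixed compact part of $\Riem$, and if the edge is long, the interpolant is small there. So a lower bound for the interpolant on the compact part leaves only finitely many triangulations. Such a bound holds, uniformly in $\omega$, if every edge ends at the cusp of largest weight, and Delaunay flips preserve it. Existence and finiteness thus follow from the same few lines (Proposition~\ref{prop:cover}), and zero weights need no separate treatment.

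Several ingredients are borrowed. Concave interpolants and their integrals come from~\cite{GKZ} and~\cite{JLS}. The use of flips goes back to Weeks~\cite{Weeks}; see Tillmann and Wong~\cite{TW} for termination and Springborn~\cite{Spr} for zero weights. Closest to our argument is Lutz's analysis of flips for a fixed decoration by monotone support functions~\cite{Lutz}. On closed surfaces, the edges created by flips have been bounded in length in~\cite{DST,DDLPT}, also by looking at midpoints. What appears to be new is the choice of a starting triangulation that makes the bound independent of the weights.

Section~\ref{sec:surfaces} fixes notation. Section~\ref{sec:fan} contains the estimate and describes the secondary cones. The theorem is stated and proved in Section~\ref{sec:poly}, and Section~\ref{sec:concluding} records a consequence for the flip algorithm.

\section{Punctured Riemann Surfaces}\label{sec:surfaces}
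\noindent
Equip $\R^3$ with the form $\scalp{y,y'}=y_1y_1'+y_2y_2'-y_3y_3'$. Let $\HH$ be the upper sheet of the hyperboloid $\scalp{y,y}=-1$, let $V=\R_{>0}\HH$ be the open cone over it, and let $L^+=\partial V\setminus\{0\}$ be the light cone. Each $v\in L^+$ defines a horodisk
\[
  H_v \ = \ \{\,y\in\HH \mid -\scalp{y,v}<1\,\},
\]
and $\log(-\scalp{y,v})$ is the signed distance from $y$ to its boundary. Write $\Riem=\HH/\Gamma$ with $\Gamma\subset\mathrm{SO}^+(2,1)$. The horocycle of length $1$ at the $i$th cusp corresponds to a $\Gamma$-orbit $\B_i\subset L^+$, and the horocycle of length $t$ to $\frac1t\B_i$. Put $\B=\B_1\cup\dots\cup\B_n$. For $\omega\in\R^n$ and $v\in\B_i$ we write $\omega(v)=\omega_i$.

We need three standard facts; for the first two see \cite[\S4.4]{Bus} and~\cite{Pen}.
\begin{enumerate}[label=(\Alph*),leftmargin=2.2em]
\item\label{A} The horodisks $H_v$, $v\in\B$, are pairwise disjoint, and the complement $M\subset\HH$ of their union is compact modulo $\Gamma$. In suitable half-plane coordinates any given one of them is $\{\operatorname{Im}z>1\}$, with stabilizer generated by $z\mapsto z+1$.

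\item\label{B} A topological ideal triangulation of $\Riem$, possibly with self-folded triangles, can be straightened to a geodesic one. Its lift to $\HH$ is locally finite, and a geodesic ray running into a cusp eventually stays in one triangle.

\item\label{C} If $u,v\in\B$ are distinct and $\gamma\in\Gamma$ is a parabolic element fixing $u$, there is $\kappa>0$ with
\begin{equation}\label{eq:parabolic}
  \gamma^kv+\gamma^{-k}v \ = \ 2v+k^2\kappa\,u \qquad\text{for all } k\in\mathbb{Z}.
\end{equation}
\end{enumerate}
To see~\ref{C}, identify $\R^3$ with the symmetric $2\times2$ matrices, so that $u=\nu\nu^\top$ and $v=\xi\xi^\top$ with $\nu,\xi\in\R^2$. Then $\gamma^k$ replaces $\xi$ by $\xi+kt\nu$ for some $t\neq0$, and $\kappa=2t^2$.

From now on, \emph{triangulation} means geodesic ideal triangulation of $\Riem$, lifted to $\HH$. We identify its edges and triangles with the cones spanned by their vertices in $\B$. For every triangulation, the union of these cones is the convex cone $W=V\cup\Rpos\B$. By~\ref{B}, each line segment in $W$ is covered by finitely many triangles.

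\section{The Secondary Fan}\label{sec:fan}
\noindent
We first recall the definitions from \cite[\S5]{JLS}. All cells are taken in $\HH$, where a punctured cell of $\Riem$ appears as a polygon with infinitely many sides.

\begin{definition}
For a weight vector $\omega$, let $\C(\omega)$ be the closed convex hull of the points $v/\omega(v)$ with $v\in\B$ and $\omega(v)>0$. The \emph{Delaunay decomposition} $D(\omega)$ is the central projection to $\HH$ of the faces of $\partial\C(\omega)\cap V$. Write $S\preceq S'$ if each cell of $S$ lies in a cell of $S'$. The \emph{secondary cone} of a decomposition $S$ is
\[
  C(S) \ = \ \{\,\eta\in\Rpos^n\setminus\{0\} \mid S\preceq D(\eta)\,\},
\]
and the \emph{secondary fan} $\secfan(\Riem)$ is the collection of all cones $C(D(\omega))$.
\end{definition}

We do not assume that this collection is finite, or that it is a fan.

For a triangulation $T$ and any $\omega\in\R^n$, let $f_{T,\omega}\colon W\to\R$ be the function that is linear on each triangle of $T$ and has the value $\omega(v)$ at each $v\in\B$. It is $\Gamma$-invariant, depends linearly on $\omega$, and is continuous on $V$ and along segments in $W$. Put
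\[
  Z(T) \ = \ \{\,\omega\in\R^n \mid f_{T,\omega}\text{ is concave}\,\}.
\]
An edge $e=uv$ of $T$ lies in two triangles $uvw$ and $uvw'$. The diagonals of their union cross, so
\begin{equation}\label{eq:cross}
  au+bv \ = \ a'w+b'w' \qquad\text{for some } a,b,a',b'>0.
\end{equation}
On this quadrilateral $f_{T,\omega}$ is concave, linear or convex according as
\[
  \delta_e(\omega) \ = \ a\,\omega(u)+b\,\omega(v)-a'\omega(w)-b'\omega(w')
\]
is $\geq0$, $=0$ or $\leq0$. Concavity can be tested on segments, and a segment crosses only finitely many edges. Hence $Z(T)$ is the polyhedral cone given by the inequalities $\delta_e\geq0$, one for each of the finitely many $\Gamma$-orbits of edges.

\begin{lemma}\label{lem:max}
If $\omega\in Z(T)$, then $\omega\geq0$, and $f_{T,\omega}\geq f_{T',\omega}$ for every triangulation $T'$.
\end{lemma}

\begin{proof}
The function $f=f_{T,\omega}$ is concave and homogeneous, so $f(y+y')\geq f(y)+f(y')$. Applied to the vertices of a triangle of $T'$, this gives $f\geq f_{T',\omega}$. Applied to~\eqref{eq:parabolic} with $k=1$ and an edge $uv$ of $T$, it gives $2\omega(v)+\kappa\,\omega(u)\geq2\omega(v)$. Thus $\omega(u)\geq0$ for every $u\in\B$.
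\end{proof}

Everything rests on the next estimate.

\begin{lemma}[Midpoint Lemma]\label{lem:mid}
Let $\varepsilon>0$, and let $\F_\varepsilon$ be the set of triangulations $T$ such that $f_{T,\omega}\geq\varepsilon$ on $M$ for some $\omega\in[0,1]^n$. Then $\F_\varepsilon$ is finite.
\end{lemma}

\begin{proof}
Let $uv$ be an edge of such a triangulation. Let $d\geq0$ be the distance between $H_u$ and $H_v$, and let $m\in\HH$ be the point of the edge halfway between them.

We claim that $m\in M$. Clearly $m\notin H_u\cup H_v$. Put any other horodisk in the position $\{\operatorname{Im}z>1\}$ of~\ref{A}. The edge is then a semicircle that does not cross its translate under $z\mapsto z+1$. So it has diameter at most $1$ and misses that horodisk.

In coordinates with $m=(0,0,1)$ we have $u,v=\lambda\,(\pm1,0,1)$, where $\lambda=\exp(d/2)$. Thus $u+v=2\lambda m$, and
\begin{equation}\label{eq:mid}
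  \varepsilon \ \leq \ f_{T,\omega}(m) \ = \ \frac{\omega(u)+\omega(v)}{2\lambda} \ \leq \ \frac1\lambda .
\end{equation}
Now put $H_u$ in the position $\{\operatorname{Im}z>1\}$. Then $H_v$ is a disk of diameter $\lambda^{-2}\geq\varepsilon^2$ tangent to the real axis. Disjoint disks of this kind touch the axis at least $\varepsilon^2$ apart. So modulo $\Gamma$ all triangulations in $\F_\varepsilon$ together use at most $n\varepsilon^{-2}$ edges.
\end{proof}

\begin{proposition}\label{prop:cover}
Finitely many of the cones $Z(T)$ cover $\Rpos^n$.
\end{proposition}

\begin{proof}
For each cusp $i$ there is a triangulation $T_i$ in which every edge has an end at $i$. To get one, cut $\Riem$ into a polygon along $2g$ loops at $i$ and $n-1$ arcs from $i$ to the other cusps, draw all diagonals from one corner at $i$, and straighten. If $\mathbf{1}_i$ is the $i$th unit vector, then $f_{T_i,\mathbf{1}_i}$ is positive on $\HH$. By compactness there is $\varepsilon>0$ with $f_{T_i,\mathbf{1}_i}\geq\varepsilon$ on $M$ for all $i$. We show that the cones $Z(T)$ with $T\in\F_\varepsilon$ cover $\Rpos^n$.

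Let $\omega$ be a weight vector, scaled so that its largest entry is $\omega_i=1$. Then $f_{T_i,\omega}\geq f_{T_i,\mathbf{1}_i}$, so all triangulations $T$ with $f_{T,\omega}\geq f_{T_i,\omega}$ belong to the finite set $\F_\varepsilon$. Among them choose one for which $f_{T,\omega}$ is maximal in the pointwise order. We claim that $\delta_e(\omega)\geq0$ for each of its edges $e=uv$.

Suppose first that the two triangles at $e$ are distinct in $\Riem$. Flipping $e$ then gives a triangulation $T'$. If $\delta_e(\omega)<0$, then $f_{T,\omega}$ is convex on the quadrilateral around $e$. Hence $f_{T',\omega}\geq f_{T,\omega}$, with strict inequality at the point~\eqref{eq:cross}. This contradicts maximality.

Otherwise $e$ is the inner edge of a self-folded triangle. Then $\{w,w'\}=\{\gamma v,\gamma^{-1}v\}$ for a parabolic $\gamma$ fixing $u$, after swapping $u$ and $v$ if necessary. Up to a positive factor, \eqref{eq:cross} is~\eqref{eq:parabolic} with $k=1$, and $\delta_e(\omega)$ is $\kappa\,\omega(u)\geq0$.
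\end{proof}

It remains to translate concavity into the language of convex hulls.

\begin{proposition}\label{prop:cones}
For every triangulation $T$ we have $C(T)=Z(T)\setminus\{0\}$. For $\omega$ in this set, $C(D(\omega))\cup\{0\}$ is the smallest face of $Z(T)$ containing $\omega$.
\end{proposition}

\begin{proof}
Let $0\neq\omega\in Z(T)$ and $f=f_{T,\omega}$. We first show that
\begin{equation}\label{eq:hull}
  \C(\omega)\cap V \ = \ \{\,y\in V \mid f(y)\geq1\,\}.
\end{equation}
The inclusion $\subseteq$ holds because $f$ is concave, continuous on $V$, and equal to $1$ at the points $v/\omega(v)$. Conversely, \eqref{eq:parabolic} with $\omega(v)>0$ and $k\to\infty$ shows that $\C(\omega)$ contains a ray in each direction $u\in\B$. As $\C(\omega)$ is closed and convex, $\C(\omega)+W\subseteq\C(\omega)$. Now let $y=\sum_j c_jv_j$ lie in a triangle $v_1v_2v_3$ of $T$, with $f(y)\geq1$. Then
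\[
  y \ \in \ \sum_{j:\ \omega(v_j)>0}\frac{c_j\,\omega(v_j)}{f(y)}\cdot\frac{v_j}{\omega(v_j)} \ + \ W \ \subseteq \ \C(\omega).
\]

Being concave, nonnegative and nonzero, $f$ is positive on $V$. So by~\eqref{eq:hull} the two-dimensional cells of $D(\omega)$ are the maximal domains of linearity of $f$. In other words,
\begin{equation}\label{eq:erase}
  D(\omega)\text{ arises from $T$ by erasing the edges with }\delta_e(\omega)=0.
\end{equation}
In particular $\omega\in C(T)$. Conversely, let $\eta\in C(T)$, and use Proposition~\ref{prop:cover} to choose $T'$ with $\eta\in Z(T')$. The concave function $f_{T',\eta}$ is linear on the cells of $D(\eta)$, hence on the triangles of $T$. So it equals $f_{T,\eta}$, and $\eta\in Z(T)$.

Finally, $T\preceq D(\omega)$ gives $C(D(\omega))\subseteq C(T)$. By~\eqref{eq:erase}, a vector $\eta\in C(T)$ lies in $C(D(\omega))$ if and only if $\delta_e(\eta)=0$ whenever $\delta_e(\omega)=0$. These equations define the smallest face of $Z(T)$ containing $\omega$.
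\end{proof}

\section{Secondary Polyhedra}\label{sec:poly}
\noindent
Fix $x\in\Riem$ and choose coordinates in which $(0,0,1)$ lies over $x$. Let $K=V\cap\{y_3=1\}$ be the Klein disk. The \emph{$\omega$-dome} of a triangulation $T$ in \cite[\S6]{JLS} consists of truncated prisms over the triangles of $T$ in $K$, with height $\omega(v)/v_3$ above the vertex $v/v_3$. This is the region under the graph of $f_{T,\omega}|_K$. The heights are bounded: by~\ref{A}, the point $(0,0,1)$ lies in at most one $H_v$, so $v_3\geq1$ for all other $v\in\B$. The volume of the dome is therefore finite, and it is linear in $\omega$.

\begin{definition}
The \emph{GKZ vector} $\phi_{x,T}\in\R^n$ represents three times this volume:
\begin{equation}\label{eq:gkz}
  \omega\cdot\phi_{x,T} \ = \ 3\int_K f_{T,\omega}\,dy_1\,dy_2 \qquad\text{for all }\omega\in\R^n.
\end{equation}
The \emph{secondary polyhedron} is
\[
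  \secpoly(\Riem,x) \ = \ \conv\{\,\phi_{x,T} \mid T\text{ a triangulation}\,\}+\R_{\leq0}^n .
\]
\end{definition}

\begin{remark}
The $i$th coordinate of $\phi_{x,T}$ is $\sum_\Delta\vol(\Delta)\sum_v 1/v_3$, where $\Delta$ runs over the triangles in $K$ and $v$ over the vertices of $\Delta$ in $\B_i$. The formula displayed in \cite[Definition~6.3]{JLS} contains a slip in regrouping these terms; for $n=1$ it is off by a factor of $3$. The identity~\eqref{eq:gkz} is stated directly after that definition, and it is the one used in the proof given there.
\end{remark}

\begin{theorem}[Joswig, L\"owe and Springborn]\label{thm:main}
For every $x\in\Riem$, the set $\secpoly(\Riem,x)$ is a polyhedron with outer normal fan $\secfan(\Riem)$. That is, its nonzero normal cones, with the origin removed, are exactly the cones $C(D(\omega))$.
\end{theorem}

\begin{proof}
Write $P=\secpoly(\Riem,x)$. If $\omega\in Z(T)$, then by Lemma~\ref{lem:max} and~\eqref{eq:gkz} the functional $\omega$ attains its maximum over $P$ at $\phi_{x,T}$. Conversely, suppose that it does. Then $\omega\geq0$, so $\omega\in Z(T')$ for some $T'$ by Proposition~\ref{prop:cover}. The continuous function $f_{T',\omega}-f_{T,\omega}$ on $K$ is nonnegative and has nonpositive integral. Hence it vanishes, and $\omega\in Z(T)$. Thus $Z(T)$ is the normal cone of $P$ at $\phi_{x,T}$.

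Define $P_0\subseteq P$ like $P$, but using only the finitely many triangulations of Proposition~\ref{prop:cover}. A functional bounded above on the polyhedron $P_0$ lies in $\Rpos^n$, so it has the same maximum on $P_0$ and on $P$. Therefore $P=P_0$ is a polyhedron, and its normal fan has support $\Rpos^n$.

Let $\omega$ be a weight vector and choose $T$ with $\omega\in Z(T)$. The smallest cone of the normal fan containing $\omega$ is the smallest face of $Z(T)$ containing $\omega$. By Proposition~\ref{prop:cones} this is $C(D(\omega))\cup\{0\}$. Every nonzero cone of the normal fan arises in this way, from any $\omega\neq0$ in its relative interior.
\end{proof}

\section{Concluding Remarks and Open Questions}\label{sec:concluding}
\noindent
Akiyoshi's finiteness theorem for surfaces follows from Proposition~\ref{prop:cover} and~\eqref{eq:erase}. The argument also bounds the running time of the flip algorithm independently of the weights. Start at $T_i$, where $i$ is a cusp of largest weight, and flip edges with $\delta_e(\omega)<0$ in any order. The interpolant never decreases, and it increases strictly at a point of the flipped edge, so that edge never returns. By the count in Lemma~\ref{lem:mid}, the algorithm stops after at most $n\varepsilon^{-2}$ flips, where $\varepsilon$ is the constant from the proof of Proposition~\ref{prop:cover}.

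We used dimension two for the flips, for the triangulations $T_i$, and to keep edges out of the cusps. The convex hull construction itself works in all dimensions.

\begin{question}
Is there an equally direct bound, uniform in the weights, for the Epstein--Penner edges of a cusped hyperbolic manifold of higher dimension?
\end{question}

\end{document}
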